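\documentclass[a4paper,reqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title{\bfseries A Short Proof of Large-Data Stability for Planar
Compressible Magnetohydrodynamics on Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Li and Liu on
global existence, time-independent bounds and convergence to equilibrium
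for planar compressible magnetohydrodynamics on the line and the
half-line, with large $H^1$ data. The new ingredient is that the region of
very high temperature has small physical length, because the specific
volume needs a definite amount of time to concentrate. This closes a
weighted entropy estimate, from which the upper bound for the specific
volume and the derivative estimates follow. No auxiliary elliptic equation
is needed, and one argument covers both viscosity laws and every
nonnegative exponent in the heat conductivity.
\end{abstract}

\section{Introduction}\label{sec:intro}

A planar flow of a viscous ideal gas that conducts heat and electricity is
governed, in the Lagrangian mass coordinate $x\in\Omega$, by the
magnetohydrodynamic (MHD) system
\begin{align}
 v_t&=u_x,\label{eq:mass}\\
 u_t+p_x&=\Bigl(\frac{\mu u_x}{v}\Bigr)_x,
 \qquad p=\frac{R\theta}{v}+\frac{|b|^2}{2},\label{eq:mom}\\
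 w_t-b_x&=\Bigl(\frac{\lambda w_x}{v}\Bigr)_x,\label{eq:trans}\\
 (vb)_t-w_x&=\Bigl(\frac{\nu b_x}{v}\Bigr)_x,\label{eq:ind}
\end{align}
\begin{multline}
 \Bigl(c_v\theta+\frac{u^2+|w|^2+v|b|^2}{2}\Bigr)_t+(up-w\cdot b)_x\\
 =\Bigl(\frac{\kappa\theta_x+\mu uu_x+\lambda w\cdot w_x
 +\nu b\cdot b_x}{v}\Bigr)_x.\label{eq:energy}
\end{multline}
The unknowns are the specific volume $v>0$, the longitudinal velocity $u$,
the temperature $\theta>0$, and the transverse velocity and magnetic field
$w,b\in\mathbb R^2$. The quantity $p$ is the total pressure, and
$R,c_v,\lambda,\nu$ are positive constants. The conductivity is
$\kappa=\widetilde\kappa\theta^\beta$ with $\widetilde\kappa>0$ and
$\beta\geq0$. The viscosity $\mu$ obeys one of the laws
\begin{align}
 \mu&=\mu_1+\mu_2v^{-\alpha},\qquad\alpha\geq0,\label{eq:law1}\\
 \mu&=\mu_0\theta^\gamma,\qquad 0\leq\gamma\leq1,\label{eq:law2}
\end{align}
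with $\mu_0,\mu_1,\mu_2>0$.

The state $(v,u,\theta,w,b)$ is required to tend to $(1,0,1,0,0)$ at
spatial infinity. Three problems are treated. In the Cauchy problem
$\Omega=\mathbb R$. In the other two $\Omega=(0,\infty)$, and at $x=0$
\begin{equation}\label{eq:bc}
 u=0,\quad w=0,\quad\theta_x=0,\quad\text{and either}\quad
 b_x=0\quad\text{or}\quad b=0.
\end{equation}
The initial values are subject to
\begin{equation}\label{eq:init}
 (v_0-1,u_0,\theta_0-1,w_0,b_0)\in H^1(\Omega),\qquad
 \inf_\Omega v_0>0,\qquad\inf_\Omega\theta_0>0,
\end{equation}
and, on the half-line, to those conditions in \eqref{eq:bc} that are of
Dirichlet type. A constant is said to \emph{depend only on the data} if it
is determined by the choice of problem, the fixed coefficients (including
$\alpha$ and $\beta$, but not $\gamma$), an upper bound for the $H^1$ norm
in \eqref{eq:init}, and positive lower bounds for $v_0$ and $\theta_0$.

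On a bounded interval, the large-data theory with constant coefficients is
due to Kazhikhov \cite{Kazhikhov1987}; see also Amosov--Zlotnik
\cite{AmosovZlotnik}. Huang--Shi--Sun obtained global solutions for
\eqref{eq:law1} with $\beta>0$ in \cite{HSS1}, and exponential stability
for constant viscosity in \cite{HSS2}. On unbounded domains, global
solutions with time-dependent bounds were constructed by Cao--Peng--Sun
\cite{CPS} for \eqref{eq:law1} with $\beta>0$, and by L\"u--Shi--Xiong
\cite{LSX} for constant coefficients.

For the Navier--Stokes equations ($w=b=0$) on unbounded domains, Jiang
\cite{Jiang1999,Jiang2002} bounded $v$ and $1/v$ independently of time.
Convergence to equilibrium was then proved by Li--Liang \cite{LiLiang} for
$\beta=0$ and by Li--Xu \cite{LiXu} for $\beta>0$. The corresponding
theorem for MHD is a recent result of Li--Liu \cite{LiLiu}. Their upper
bound for $v$ rests on an auxiliary elliptic equation, whose energy
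identity controls the oscillation of the magnetic pressure. They treat
\eqref{eq:law1} and \eqref{eq:law2} by separate arguments, and their
derivative estimates distinguish the ranges $\beta=0$, $0<\beta<2$ and
$\beta\geq2$. Li--Wang \cite{LiWang} have since applied the same method to
a viscosity proportional to a small power of the density. The purpose of
this paper is to prove the full theorem of \cite{LiLiu} by a shorter
route.

By a \emph{strong solution} on $[0,T]$ we mean a solution for which $v$
and $\theta$ have positive lower bounds and
\begin{equation}\label{eq:class}
 \begin{gathered}
 v-1,u,\theta-1,w,b\in C([0,T];H^1),\qquad
 v_t\in C([0,T];L^2)\cap L^2(0,T;H^1),\\
 (u,\theta,w,b)_t,\ (u,\theta,w,b)_{xx}\in L^2(\Omega\times(0,T)).
 \end{gathered}
\end{equation}
Neumann conditions are understood as traces for almost every $t$. The
following local result is proved in Appendix~\ref{sec:local}.

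\begin{lemma}\label{l:local}
For either viscosity law and initial values as above, each of the three
problems has a strong solution on an interval $[0,T_0]$, where $T_0>0$
depends only on the data. Strong solutions are determined by their initial
values.
\end{lemma}

\begin{theorem}[Li--Liu \cite{LiLiu}]\label{thm:main}
Let $\beta\geq0$, and let the initial values be as above. Assume either
\eqref{eq:law1} with any $\alpha\geq0$, or \eqref{eq:law2} with
$0\leq\gamma\leq\gamma_0$, where $\gamma_0\in(0,1]$ is a suitable constant
depending only on the data. Then each of the three problems has a unique
global solution that is strong on every interval $[0,T]$. There are
constants $c,C>0$, depending only on the data, such that
\begin{gather}
 c\leq v,\theta\leq C\quad\text{on }\Omega\times[0,\infty),
 \label{eq:main1}\\
 \sup_{t\geq0}\norm{(v-1,u,\theta-1,w,b)(t)}_{H^1}^2\leq C,
 \label{eq:main2}\\
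 \int_0^\infty\bigl\{\norm{v_x}_{L^2}^2
 +\norm{(u,\theta,w,b)_x}_{H^1}^2
 +\norm{(u,\theta,w,b)_t}_{L^2}^2\bigr\}\dd t\leq C.\label{eq:main3}
\end{gather}
For each $r\in(2,\infty]$,
\begin{equation}\label{eq:main4}
 \lim_{t\to\infty}\bigl\{\norm{(v-1,u,\theta-1,w,b)(t)}_{L^r}
 +\norm{(v,u,\theta,w,b)_x(t)}_{L^2}\bigr\}=0.
\end{equation}
\end{theorem}

\begin{remark}
The proof is written for the product law
$\mu=(\mu_1+\mu_2v^{-\alpha})\theta^\gamma$ with small $\gamma$, which
contains \eqref{eq:law1} and \eqref{eq:law2}. It applies equally with
$v^{-\gamma}$ in place of the factor $\theta^\gamma$, and then gives the
theorem of \cite{LiWang}.
\end{remark}

\begin{remark}
The theorem makes no claim about the size of the constants, and ours are
large: the upper bound for $v$ is a finitely iterated exponential.
\end{remark}

Let us explain the argument. The main difficulty is the upper bound for
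$v$. Denote by $\cD$ the entropy production density. As in \cite{LiLiu},
the dissipation is small outside a set $\cB$ of times whose measure is
bounded. Writing $\cB_t=\cB\cap[0,t]$, we deduce from the momentum
equation that
\begin{equation}\label{eq:V}
 c\leq v\leq CV,\qquad
 V(x,t):=1+\int_{\cB_t}(\theta+v|b|^2)(x,s)\dd s.
\end{equation}
Gronwall's inequality bounds $V$ once $\int_{\cB}\norm b_{L^\infty}^2\dd t$
is controlled. For this we estimate the weighted dissipation
$D_1=\int_\Omega\theta^{3/4}\cD\dd x$. The temperature equation and the
Cauchy--Schwarz inequality give, for $K\geq2$,
\[
 \int_0^tD_1\dd s\leq C+C\int_{\cB_t}\norm\theta_{L^\infty}^{3/4}\dd s,
 \qquad
 \norm\theta_{L^\infty}^{3/4}\leq2K^{3/4}+CD_1\int_{\{\theta>K\}}v\dd x.
\]
These two inequalities close if the last integral is small. That integral
is the length of the hot region $\{\theta>K\}$ in physical space.

The entropy estimate alone does not make this length small, since $v$
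might concentrate on a set of small mass. Our observation is that
\eqref{eq:V} limits the speed of such concentration. The integrand in
\eqref{eq:V} is bounded in $L^1$ on sets of bounded measure, and therefore
\[
 \int_{\{\theta(\cdot,t)>K\}}v(x,t)\dd x
 \leq\frac CK\sup_xV(x,s)+C\,|\cB\cap[s,t]|,\qquad s\leq t.
\]
A bound for $V$ at time $s$ thus yields a bound at time $t$ whenever
$|\cB\cap[s,t]|$ is below a fixed threshold. The threshold does not depend
on the bound at time $s$, so a bounded number of steps covers the whole
time axis.

The estimate for $D_1$ also bounds the derivatives of $v,u,w,b$ by low
powers of $\Theta=\sup\theta$. The maximum principle then gives
$\Theta\leq C\Theta^{15/16}$, for all $\beta\geq0$ at once. The dependence
of $\mu$ on $\theta$ is carried throughout as a small extra stress.

The remaining tools have earlier sources. Lemma~\ref{l:rep} is a form of
the representation of Kazhikhov--Shelukhin \cite{KS}, localized as in
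\cite{Kazhikhov1982,Jiang1999}. Its normalization, and the use of $\cB$ in
the lower bounds for $v$ and $\theta$, are adapted from \cite{LiLiu}.
Testing the temperature equation with a negative power of $\theta$ is a
standard device when the conductivity grows with $\theta$; see, for
example, \cite{FHL}. The estimate of $v_x$ goes back to Kanel'
\cite{Kanel}. Counting powers of $\sup\theta$ and the final decay argument
follow \cite{LiLiang}, and continuity arguments for small $\gamma$ appear
in \cite{WangZhao,LiLiu}. All these steps are proved below.

Section~\ref{sec:basic} collects consequences of the entropy balance.
Section~\ref{sec:volume} bounds $v$ from both sides and $\theta$ from
below, and Section~\ref{sec:high} bounds $\theta$ and the derivatives from
above. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Entropy estimates and a comparison principle}\label{sec:basic}

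Both viscosity laws can be written as
\[
 \mu=m(v)\theta^\gamma,\qquad m(v)=\mu_1+\mu_2v^{-\alpha},\qquad
 \mu_1>0,\quad\mu_2\geq0,\quad\alpha>0.
\]
Here $\gamma=0$ for \eqref{eq:law1}. A constant $m$, which occurs in
\eqref{eq:law2} and in \eqref{eq:law1} with $\alpha=0$, is represented by
taking $\mu_2=0$ and renaming that constant $\mu_1$. We split the viscous
stress as
\[
 \frac{\mu u_x}{v}=\frac{m(v)u_x}{v}+f,\qquad
 f=(\theta^\gamma-1)\frac{m(v)u_x}{v}.
\]
Throughout Sections~\ref{sec:basic}--\ref{sec:high} we consider a strong
solution on $[0,T]$ for which
\begin{equation}\label{eq:boot}
 \Lambda(T):=\sup_{\Omega\times[0,T]}|\theta^\gamma-1|
 +\int_0^T\norm f_{H^1}^2\dd t\leq\frac12.
\end{equation}
This holds trivially if $\gamma=0$, and it is verified for small $\gamma$
in Section~\ref{sec:proof}. All constants depend only on the data. In
particular, they do not depend on $T$ or $\gamma$. We write
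$\norm\cdot$ and $\norm\cdot_\infty$ for the norms of $L^2(\Omega)$ and
$L^\infty(\Omega)$, and recall that
\begin{equation}\label{eq:sob}
 \norm\varphi_\infty^2\leq2\norm\varphi\,\norm{\varphi_x},
 \qquad\varphi\in H^1(\Omega).
\end{equation}

In the presence of \eqref{eq:mass}--\eqref{eq:ind}, equation
\eqref{eq:energy} is equivalent to
\begin{equation}\label{eq:temp}
 c_v\theta_t-\Bigl(\frac{\kappa\theta_x}{v}\Bigr)_x
 =Q:=S-\frac{R\theta u_x}{v},\qquad
 S=\frac{\mu u_x^2+\lambda|w_x|^2+\nu|b_x|^2}{v}.
\end{equation}
With $\Phi(\xi)=\xi-1-\log\xi$, let
\[
 \eta=\frac{u^2+|w|^2+v|b|^2}{2}+R\Phi(v)+c_v\Phi(\theta),\qquad
 \cD=\frac S\theta+\frac{\kappa\theta_x^2}{v\theta^2}.
\]
We shall work with three functions of time:
\[
 D=\int_\Omega\cD\dd x+\norm f_{H^1}^2,\qquad
 D_1=\int_\Omega\theta^{3/4}\cD\dd x,\qquad
 \ell_K=\int_{\{\theta>K\}}v\dd x.
\]
On the null set of times at which $f(t)\notin H^1$, we put $D(t)=\infty$.

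\begin{lemma}\label{l:ent}
We have
\begin{equation}\label{eq:ent}
 \sup_{0\leq t\leq T}\int_\Omega\eta\dd x+\int_0^TD\dd t\leq C.
\end{equation}
At each time $t\in[0,T]$, and for each measurable set $E\subset\Omega$,
\begin{gather}
 \int_E(v+\theta+v|b|^2)\dd x\leq C(1+|E|),\label{eq:sets}\\
 \int_{\{|\theta-1|\geq1/4\}}(1+v+\theta)\dd x\leq C.\label{eq:hot}
\end{gather}
\end{lemma}

\begin{proof}
The combination of \eqref{eq:mass}--\eqref{eq:ind} and \eqref{eq:temp}
with the multipliers $R(1-1/v)$, $u$, $w$, $b$ and $1-1/\theta$ is
\[
 \eta_t+\cD=\Bigl(u(R-p)+w\cdot b
 +\frac{\mu uu_x+\lambda w\cdot w_x+\nu b\cdot b_x
 +(1-\theta^{-1})\kappa\theta_x}{v}\Bigr)_x.
\]
For almost every $t$ the flux is a sum of products of two $H^1$ functions,
so it vanishes at infinity. On the half-line it vanishes at $x=0$ by
\eqref{eq:bc}. Integration and \eqref{eq:boot} give \eqref{eq:ent}. Next,
\eqref{eq:sets} follows from $v+\theta+v|b|^2\leq C(1+\eta)$. Finally,
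$\eta\geq c$ on $\{|\theta-1|\geq1/4\}$, so this set has bounded measure
and \eqref{eq:hot} follows from \eqref{eq:sets}.
\end{proof}

\begin{lemma}\label{l:point}
At each time $t\in[0,T]$, and with $C$ independent of $K\geq2$,
\begin{align}
 \norm\theta_\infty&\leq C+CD\norm v_\infty,\label{eq:th1}\\
 \norm\theta_\infty^{3/4}&\leq2K^{3/4}+C\ell_KD_1,\label{eq:th2}\\
 \norm b_\infty^2&\leq C\norm\theta_\infty^{3/4}+CD_1.\label{eq:b}
\end{align}
There is also a constant $\delta_0>0$ such that, whenever
$D(t)\leq\delta_0$,
\begin{equation}\label{eq:good}
 \tfrac12\leq\theta(\cdot,t)\leq2,\qquad
 \norm b_\infty^2+\norm f_\infty\leq CD^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta\geq0$, we have $|\theta_x|\leq C\theta(v\cD)^{1/2}$ where
$\theta\geq1/2$. As $\theta\to1$ at infinity, it follows for
$r\in\{3/4,1\}$ that
\[
 \norm\theta_\infty^{r/2}\leq K^{r/2}
 +C\int_{\{\theta>K\}}(\theta^rv\cD)^{1/2}\dd x.
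\]
For $r=1$ and $K=2$, apply the Cauchy--Schwarz inequality with the factors
$v\theta$ and $\cD$ and use \eqref{eq:hot}. This gives \eqref{eq:th1}. For
$r=3/4$, the factors $v$ and $\theta^{3/4}\cD$ give \eqref{eq:th2}. Next,
\begin{equation}\label{eq:b4}
 \norm b_\infty^4\leq4\int_\Omega v|b|^2\dd x
 \int_\Omega\frac{|b_x|^2}{v}\dd x\leq C\int_\Omega\theta\cD\dd x.
\end{equation}
The last integral is at most $\norm\theta_\infty^{1/4}D_1$, and
$\norm\theta_\infty\geq1$. Hence \eqref{eq:b} holds.

Suppose that $\theta(\cdot,t)$ takes a value outside $[1/2,2]$. Then it
crosses one of the intervals $[1/2,3/4]$ and $[3/2,2]$. If $J$ is the set
where $\theta(\cdot,t)$ lies in that interval, \eqref{eq:hot} gives
\[
 \frac14\leq\int_J|\theta_x|\dd x
 \leq C\Bigl(D\int_Jv\dd x\Bigr)^{1/2}\leq CD^{1/2}.
\]
This is impossible for small $D$, which proves the first part of
\eqref{eq:good}. The second part then follows from \eqref{eq:b4} and
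\eqref{eq:sob}.
\end{proof}

\begin{lemma}\label{l:comp}
Let $k$ be absolutely continuous on $[s,t]\subset[0,T]$.
\begin{enumerate}
\item[\rm(i)] If $k>1$, $\theta(\cdot,s)\leq k(s)$, and $Q\leq c_vk'$
almost everywhere on $\{\theta>k\}$, then $\theta\leq k$ on
$\Omega\times[s,t]$.
\item[\rm(ii)] If $k<1$, $\theta(\cdot,s)\geq k(s)$, and $Q\geq c_vk'$
almost everywhere on $\{\theta<k\}$, then $\theta\geq k$ on
$\Omega\times[s,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the function $(\theta-k)_+$ has bounded support, because
$\theta-1\in C([0,T];H^1)$. Using it as a test function in
\eqref{eq:temp}, we find
\[
 \frac{c_v}{2}\frac{\mathrm d}{\mathrm dt}\norm{(\theta-k)_+}^2
 \leq\int_\Omega(Q-c_vk')(\theta-k)_+\dd x\leq0.
\]
In case (ii), use $-(k-\theta)_+$ instead.
\end{proof}

\section{Pointwise bounds for the specific volume and positivity of the
temperature}\label{sec:volume}

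\subsection{Lower bounds}

Define
\[
 h(v)=v\exp\Bigl\{\frac{\mu_2}{\alpha\mu_1}(1-v^{-\alpha})\Bigr\},
 \qquad\text{so that}\qquad\mu_1(\log h)'(v)=\frac{m(v)}{v}.
\]
The ratio $h(v)/v$ is positive, nondecreasing and bounded above. For a
closed interval $I\subset\overline\Omega$ of length one and $x\in I$, set
\[
 \Pi=\frac1{\mu_1}\int_0^t(p-f)\dd s,\qquad
 z=\frac{\mathrm e^{\Pi}}{\int_I\mathrm e^{\Pi}\dd x},\qquad
 \bar p(t)=\int_Izp\dd x.
\]
Since $p-R-f\in L^2(0,T;H^1)$, the function $z(x,\cdot)$ is absolutely
continuous for every $x\in I$. Note that $z(x,0)=1$.

\begin{lemma}\label{l:rep}
With constants independent of $I$,
\begin{gather}
 c\,h(v)\leq z\leq Ch(v)\leq Cv,\qquad0\leq\bar p\leq C,\label{eq:z}\\
 |\mu_1(\log z)_t-p+\bar p|\leq2\norm f_\infty.\label{eq:zt}
\end{gather}
In addition, $\bar p(t)\geq c_0>0$ whenever $D(t)\leq\delta_0$.
\end{lemma}

\begin{proof}
Differentiation gives $\mu_1(\log z)_t=p-f-\int_Iz(p-f)\dd x$. This
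implies \eqref{eq:zt}, because $\int_Iz\dd x=1$.

Equation \eqref{eq:mom} says that $u_t=\mu_1(\log h(v)-\Pi)_{xt}$. Hence
\[
 \mu_1(\log h(v)-\Pi)_x=u-u_0+\mu_1(\log h(v_0))_x.
\]
The right-hand side is bounded in $L^2$ by \eqref{eq:ent}. So the
oscillation of $\log h(v)-\Pi$ over $I$ is bounded, and $z$ lies between
two constant multiples of $h(v)/\int_Ih(v)\dd x$.

By \eqref{eq:sets}, $\int_Ih(v)\dd x\leq C$. By \eqref{eq:ent} and
Chebyshev's inequality, $\Phi(v)\leq C$ on a set $I'(t)\subset I$ of
measure at least $1/2$. On that set $c\leq v\leq C$, so
$\int_Ih(v)\dd x\geq c$. This proves the bounds for $z$. They give
$zp\leq C(\theta+v|b|^2)$, and thus $\bar p\leq C$ by \eqref{eq:sets}. If
$D(t)\leq\delta_0$, then $\theta\geq1/2$, so $zp\geq c$ on $I'(t)$ and
$\bar p\geq c_0$.
\end{proof}

By \eqref{eq:good}, we can fix $\delta\in(0,\delta_0]$ so that
$\frac12\norm b_\infty^2+2\norm f_\infty\leq c_0/2$ whenever
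$D\leq\delta$. Let
\[
 \cB=\{t\in[0,T]:D(t)>\delta\},\qquad\cB_t=\cB\cap[0,t],
\]
and define $V$ as in \eqref{eq:V}. Estimate \eqref{eq:ent} shows that
\begin{equation}\label{eq:bad}
 \int_{\cB}(1+D)\dd t\leq C.
\end{equation}

\begin{proposition}\label{p:vlow}
On $\Omega\times[0,T]$ we have $c\leq v\leq CV$.
\end{proposition}

\begin{proof}
Fix $I$ and $x\in I$. For almost every $t\notin\cB$, Lemma~\ref{l:rep} and
the choice of $\delta$ give
\[
 \frac{R}{2v}-C\leq\mu_1(\log z)_t\leq\frac{2R}{v}-\frac{c_0}{2}.
\]
By \eqref{eq:z}, $v$ is small when $z$ is small and large when $z$ is
large. Hence there is a constant $L\geq1$ such that, outside $\cB$, we
have $z_t\geq0$ if $z\leq1/L$ and $z_t\leq0$ if $z\geq L$.

On $\cB$ we use \eqref{eq:zt} together with $0\leq\bar p\leq C$,
$0\leq zp\leq C(\theta+v|b|^2)$ and $\norm f_\infty\leq C(1+D)$.
Altogether, for almost every $t\in[0,T]$,
\begin{align*}
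 \partial_t\log\min\{z,1/L\}&\geq-C\one_{\cB}(1+D),\\
 \partial_t\max\{z,L\}&\leq C\one_{\cB}
 \bigl(\theta+v|b|^2+(1+D)\max\{z,L\}\bigr).
\end{align*}
Integrate the first inequality and apply Gronwall's inequality to the
second. By \eqref{eq:bad}, the result is $c\leq z\leq CV$. Now
\eqref{eq:z} gives $v\geq c$. Consequently $h(v)/v\geq c$, and
$v\leq Ch(v)\leq Cz\leq CV$.
\end{proof}

Since $\mu v\geq c$, Young's inequality now provides a constant $C_0$ with
\begin{equation}\label{eq:Q}
 Q\geq\tfrac12S-c_vC_0\theta^2.
\end{equation}

\begin{proposition}\label{p:tlow}
On $\Omega\times[0,T]$ we have $\theta\geq c$.
\end{proposition}

\begin{proof}
Given $t$, choose $s\in[0,t]$ such that $t-s\leq|\cB|+1$ and either $s=0$
or $s\notin\cB$. Then
$\theta(\cdot,s)\geq k_0:=\min\{1/2,\inf\theta_0\}$. The function
$k(r)=(k_0^{-1}+C_0(r-s))^{-1}$ solves $k'=-C_0k^2$. By \eqref{eq:Q},
Lemma~\ref{l:comp}(ii) applies and gives
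$\theta(\cdot,t)\geq k(t)\geq c$.
\end{proof}

\subsection{The hot region and the upper bound}

\begin{lemma}\label{l:weight}
There is a constant $\ell_*>0$ with the following property. If $K\geq2$,
$t\leq T$, and $\ell_K\leq\ell_*$ on $[0,t]$, then
\begin{equation}\label{eq:weight}
 \int_0^tD_1\dd s+\int_{\cB_t}\norm b_\infty^2\dd s\leq CK.
\end{equation}
Neither $\ell_*$ nor $C$ depends on $K$ or $t$.
\end{lemma}

\begin{proof}
Let $\zeta(\xi)=(\xi^{-1/4}-2\xi^{-1})_+$. This Lipschitz function
vanishes for $\xi\leq2^{4/3}$, and for almost all $\xi>0$
\[
 \xi^{-1/4}-2\xi^{-1}\leq\zeta(\xi)\leq\xi^{-1/4},\qquad
 -\zeta'(\xi)\geq\tfrac14\xi^{-5/4}-2\xi^{-2}.
\]
Put $\Psi(\xi)=\int_0^\xi\zeta$. Since $\theta\leq2$ at times outside
$\cB$, estimate \eqref{eq:hot} gives
\[
 0\leq\int_\Omega\Psi(\theta)\dd x\leq C,\qquad
 \int_\Omega\zeta(\theta)\theta^2\dd x
 \leq C\one_{\cB}\norm\theta_\infty^{3/4}.
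\]
Testing \eqref{eq:temp} with $\zeta(\theta)$ and using \eqref{eq:Q}, we
get
\begin{align*}
 c_v\frac{\mathrm d}{\mathrm dt}\int_\Omega\Psi(\theta)\dd x
 &=\int_\Omega\Bigl(\zeta(\theta)Q
 -\zeta'(\theta)\frac{\kappa\theta_x^2}{v}\Bigr)\dd x\\
 &\geq\tfrac14D_1-2D-C\one_{\cB}\norm\theta_\infty^{3/4}.
\end{align*}
Integrate in time and apply \eqref{eq:ent}, \eqref{eq:th2} and
\eqref{eq:bad}:
\[
 \int_0^tD_1\dd s\leq C+C\int_{\cB_t}\norm\theta_\infty^{3/4}\dd s
 \leq CK^{3/4}+C_1\ell_*\int_0^tD_1\dd s.
\]
All terms are finite for a strong solution. With $\ell_*=1/(2C_1)$, both
$\int_0^tD_1\dd s$ and $\int_{\cB_t}\norm\theta_\infty^{3/4}\dd s$ are
therefore at most $CK$. Now \eqref{eq:weight} follows from \eqref{eq:b}.
\end{proof}

The next proposition is the central step of the paper.

\begin{proposition}\label{p:vup}
On $\Omega\times[0,T]$ we have $v\leq C$. Furthermore,
\begin{equation}\label{eq:D1}
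 \int_0^TD_1\dd t+\int_{\cB}\norm\theta_\infty\dd t\leq C.
\end{equation}
\end{proposition}

\begin{proof}
The function $\overline V(t)=\sup_xV(x,t)$ is finite and nondecreasing,
and $\overline V(0)=1$. By \eqref{eq:th1} and Proposition~\ref{p:vlow},
\[
 \overline V(t)\leq1+C\int_{\cB_t}
 \bigl(1+D+\norm b_\infty^2\bigr)\overline V\dd s.
\]
Gronwall's inequality and \eqref{eq:bad} give
\begin{equation}\label{eq:gron}
 \overline V(t)\leq C\exp\Bigl\{C\int_{\cB_t}\norm b_\infty^2\dd s\Bigr\}.
\end{equation}

Next let $0\leq s\leq t\leq T$ and $K\geq2$. For any $r\in[0,t]$, the set
$E=\{x:\theta(x,r)>K\}$ has measure at most $C/K$, by \eqref{eq:hot}. We
have $v(\cdot,r)\leq CV(\cdot,t)$. Applying \eqref{eq:sets} to the fixed
set $E$ at each time in $\cB\cap[s,t]$, we obtain
\begin{align}
 \ell_K(r)&\leq C\int_EV(x,s)\dd x
 +C\int_{\cB\cap[s,t]}\int_E(\theta+v|b|^2)\dd x\dd t'\notag\\
 &\leq C_2\Bigl(\frac{\overline V(s)}{K}+|\cB\cap[s,t]|\Bigr).
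 \label{eq:length}
\end{align}

Set $\tau=\ell_*/(2C_2)$. By \eqref{eq:bad}, there is a partition
$0=t_0<\dots<t_n=T$ with
\[
 |\cB\cap[t_j,t_{j+1}]|\leq\tau,\qquad n\leq1+|\cB|/\tau\leq C.
\]
Take $K_j=\max\{2,\overline V(t_j)/\tau\}$. Then \eqref{eq:length}, with
$s=t_j$ and $t=t_{j+1}$, shows that $\ell_{K_j}\leq\ell_*$ on all of
$[0,t_{j+1}]$. Lemma~\ref{l:weight} and \eqref{eq:gron} now yield
\[
 \int_0^{t_{j+1}}D_1\dd t\leq C\overline V(t_j),\qquad
 \overline V(t_{j+1})\leq C\exp\{C\overline V(t_j)\}.
\]
Since $\overline V(t_0)=1$ and $n\leq C$, we conclude that
$\overline V(T)+\int_0^TD_1\dd t\leq C$. Thus $v\leq C$. The remaining
term in \eqref{eq:D1} is bounded by \eqref{eq:th1} and \eqref{eq:bad}.
\end{proof}

\section{Derivative estimates and the upper bound for the
temperature}\label{sec:high}

Write $W=(u,w,b)$ and
$\Theta=\sup_{\Omega\times[0,T]}\theta\in[1,\infty)$. By
Section~\ref{sec:volume}, \eqref{eq:boot} and \eqref{eq:ent},
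\[
 c\leq v,\,m(v),\,\mu\leq C,\qquad\theta,\,\kappa\geq c,\qquad
 \norm W\leq C.
\]
In particular $|W_x|^2+\theta_x^2/\theta\leq C\theta\cD$, so
\eqref{eq:D1} implies
\begin{equation}\label{eq:first}
 \int_0^T\!\int_\Omega\Bigl(|W_x|^2+\frac{\theta_x^2}{\theta}\Bigr)
 \dd x\dd t\leq C\Theta^{1/4}.
\end{equation}

We shall use one linear estimate. Let $\varphi\in C([0,T];H^1)$ have
$\varphi_t,\varphi_{xx}\in L^2(\Omega\times(0,T))$ and, on the half-line,
satisfy a homogeneous Dirichlet or Neumann condition. Mollification in
time shows that
\begin{equation}\label{eq:chain}
 \frac{\mathrm d}{\mathrm dt}\norm{\varphi_x}^2
 =-2\int_\Omega\varphi_t\varphi_{xx}\dd x.
\end{equation}
If $\varphi_t-a\varphi_{xx}=g$ with $c\leq a(x,t)\leq C$, then
\eqref{eq:chain} and Young's inequality give
\begin{equation}\label{eq:lin}
 \sup_{t\leq T}\norm{\varphi_x}^2
 +\int_0^T\bigl(\norm{\varphi_{xx}}^2+\norm{\varphi_t}^2\bigr)\dd t
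 \leq C\norm{\varphi_x(0)}^2+C\int_0^T\norm g^2\dd t.
\end{equation}

\begin{lemma}\label{l:vx}
We have
\[
 \sup_{t\leq T}\norm{v_x}^2+\int_0^T\!\int_\Omega\theta v_x^2\dd x\dd t
 \leq C\Theta^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $q=m(v)v_x/v$. By \eqref{eq:mass} and \eqref{eq:mom},
\[
 q_t=\Bigl(\frac{mu_x}{v}\Bigr)_x=u_t+p_x-f_x\in L^2(\Omega\times(0,T)),
 \qquad p_x=\frac{R\theta_x}{v}-\frac{R\theta q}{mv}+b\cdot b_x.
\]
The first expression for $q_t$ gives
$-\int_\Omega uq_t\dd x=\int_\Omega mu_x^2/v\dd x$. Hence
\begin{multline*}
 \frac{\mathrm d}{\mathrm dt}\int_\Omega\Bigl(\frac{q^2}{2}-uq\Bigr)\dd x
 +\int_\Omega\frac{R\theta q^2}{mv}\dd x\\
 =\int_\Omega\frac{mu_x^2}{v}\dd x
 +\int_\Omega q\Bigl(\frac{R\theta_x}{v}-f_x\Bigr)\dd x
 +\int_\Omega q\,b\cdot b_x\dd x.
\end{multline*}
The second integral on the right is at most
$\varepsilon\int_\Omega\theta q^2\dd x
+C_\varepsilon\int_\Omega(\theta_x^2/\theta+f_x^2)\dd x$.
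By \eqref{eq:sob} and $\norm b\leq C$, the third is at most
\[
 C\norm q\,\norm{b_x}^{3/2}
 \leq\varepsilon\norm q^2+C_\varepsilon\norm q^{2/3}\norm{b_x}^2.
\]
As $\theta\geq c$, both terms with $\varepsilon$ can be absorbed. Put
$N=\sup_{t\leq T}\norm q$. Integrating in time, and using $\norm u\leq C$,
\eqref{eq:boot} and \eqref{eq:first}, we find
\[
 N^2+\int_0^T\!\int_\Omega\theta q^2\dd x\dd t
 \leq C\Theta^{1/4}(1+N)\leq\tfrac12N^2+C\Theta^{1/2}.
\]
The lemma follows because $|v_x|\leq C|q|$.
\end{proof}

\begin{lemma}\label{l:W}
We have
\begin{align*}
 X&:=\sup_{t\leq T}\norm{W_x}^2
 +\int_0^T\bigl(\norm{W_{xx}}^2+\norm{W_t}^2\bigr)\dd t
 \leq C\Theta^{3/2},\\
 Y&:=\int_0^T\norm{W_x}_\infty^2\dd t\leq C\Theta^{7/8}.
\end{align*}
\end{lemma}

\begin{proof}
In nondivergence form, \eqref{eq:mom}--\eqref{eq:ind} read
\begin{align*}
 u_t-\frac mvu_{xx}&=\Bigl(\frac mv\Bigr)_xu_x-p_x+f_x,\\
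 w_t-\frac\lambda vw_{xx}&=-\frac{\lambda v_xw_x}{v^2}+b_x,\\
 b_t-\frac\nu{v^2}b_{xx}&=-\frac{\nu v_xb_x}{v^3}+\frac{w_x-u_xb}{v}.
\end{align*}
Each right-hand side is bounded in modulus by
\[
 C\bigl\{(|v_x|+|b|)|W_x|+|W_x|+|\theta_x|+\theta|v_x|+|f_x|\bigr\}.
\]
Apply \eqref{eq:lin} and estimate these five terms, in order, by
Lemma~\ref{l:vx}, \eqref{eq:first} and \eqref{eq:boot}. This gives
\[
 X\leq C\bigl(\Theta^{1/2}Y+\Theta^{1/4}+\Theta^{5/4}+\Theta^{3/2}+1\bigr).
\]
By \eqref{eq:sob} and \eqref{eq:first}, $Y\leq C\Theta^{1/8}X^{1/2}$. Thus
$X\leq C\Theta^{5/8}X^{1/2}+C\Theta^{3/2}$, and both bounds follow.
\end{proof}

\begin{proposition}\label{p:tup}
We have $\Theta\leq C$ and
\begin{equation}\label{eq:thx}
 \sup_{t\leq T}\norm{\theta_x}^2
 +\int_0^T\bigl(\norm{\theta_{xx}}^2+\norm{\theta_t}^2\bigr)\dd t\leq C.
\end{equation}
\end{proposition}

\begin{proof}
The temperature exceeds $2$ only at times in $\cB$. Hence
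Lemma~\ref{l:comp}(i) applies, for a suitable $C$, to
\[
 k(t)=\max\{2,\norm{\theta_0}_\infty\}
 +C\int_0^t\bigl(\norm{W_x}_\infty^2
 +\one_{\cB}\norm\theta_\infty\norm{W_x}_\infty\bigr)\dd s.
\]
By \eqref{eq:D1}, $\int_{\cB}\norm\theta_\infty^2\dd t\leq C\Theta$.
Therefore, by Lemma~\ref{l:W},
\[
 \Theta\leq k(T)\leq C+CY+C(\Theta Y)^{1/2}\leq C\Theta^{15/16}.
\]
This proves $\Theta\leq C$. The quantities in \eqref{eq:first} and in
Lemmas~\ref{l:vx} and~\ref{l:W} are thus bounded by $C$.

Now let $\varphi=(\theta^{\beta+1}-1)/(\beta+1)$, so that
\begin{equation}\label{eq:phi}
 \varphi_t=\theta^\beta\theta_t,\qquad\varphi_x=\theta^\beta\theta_x,
 \qquad
 \varphi_{xx}=\theta^\beta\theta_{xx}+\beta\theta^{\beta-1}\theta_x^2.
\end{equation}
By \eqref{eq:class} and \eqref{eq:sob}, $\varphi$ is admissible in
\eqref{eq:lin}. Equation \eqref{eq:temp} becomes
\[
 \varphi_t-\frac{\kappa}{c_vv}\varphi_{xx}=g,\qquad
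 |g|\leq C\bigl(|v_x||\varphi_x|+|W_x|^2+|W_x|\bigr).
\]
The bounds just obtained and \eqref{eq:sob} give
\[
 \int_0^T\norm g^2\dd t\leq C\int_0^T\norm{\varphi_x}_\infty^2\dd t+CXY+C
 \leq C\Bigl(\int_0^T\norm{\varphi_{xx}}^2\dd t\Bigr)^{1/2}+C.
\]
So \eqref{eq:lin} proves \eqref{eq:thx} with $\varphi$ in place of
$\theta$. It follows that
\[
 \int_0^T\!\int_\Omega\theta_x^4\dd x\dd t
 \leq C\sup_{t\leq T}\norm{\varphi_x}^2
 \int_0^T\norm{\varphi_x}_\infty^2\dd t\leq C,
\]
and \eqref{eq:phi} then gives \eqref{eq:thx} itself.
\end{proof}

\section{Global existence and convergence to equilibrium}\label{sec:proof}

\begin{proposition}\label{p:all}
A strong solution on $[0,T]$ that satisfies \eqref{eq:boot} obeys
\eqref{eq:main1}--\eqref{eq:main3} with the time variable restricted to
$[0,T]$. It also satisfies $\Lambda(T)\leq C_*\gamma$. All constants
depend only on the data.
\end{proposition}

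\begin{proof}
Propositions~\ref{p:vlow}, \ref{p:tlow}, \ref{p:vup} and~\ref{p:tup} give
\eqref{eq:main1}. Hence $(v-1)^2+(\theta-1)^2+|W|^2\leq C\eta$, and
\eqref{eq:ent} bounds the $L^2$ norms. The derivatives in
\eqref{eq:main2} and \eqref{eq:main3} are bounded by \eqref{eq:first},
Lemmas~\ref{l:vx} and~\ref{l:W}, and Proposition~\ref{p:tup}.

By \eqref{eq:main1}, $|\theta^\gamma-1|\leq C\gamma|\theta-1|$ and
$|(\theta^\gamma)_x|\leq C\gamma|\theta_x|$. With \eqref{eq:main2}, this
gives $\norm{(\theta^\gamma-1)m(v)/v}_{H^1}\leq C\gamma$. Since $H^1$ is
an algebra, $\norm f_{H^1}\leq C\gamma\norm{u_x}_{H^1}$. Now
\eqref{eq:main3} yields $\Lambda(T)\leq C\gamma+C\gamma^2\leq C_*\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{l:local} provides a unique solution on a maximal interval
$[0,T_*)$, and $\Lambda$ is continuous on that interval. After enlarging
$C_*$, we also have $\Lambda(0)\leq C_*\gamma$. Set
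\[
 \gamma_0=\min\{1,(4C_*)^{-1}\}.
\]
Let $\gamma\leq\gamma_0$; recall that $\gamma=0$ for \eqref{eq:law1}. Then
$\Lambda(0)\leq1/4$, and by Proposition~\ref{p:all} the function $\Lambda$
takes no value in $(1/4,1/2]$. Thus \eqref{eq:boot} holds for every
$T<T_*$, and \eqref{eq:main1}--\eqref{eq:main3} hold on $[0,T_*)$. In
particular, Lemma~\ref{l:local} can be applied at any time $t<T_*$ with an
existence time independent of $t$. This forces $T_*=\infty$.

It remains to prove \eqref{eq:main4}. Let
$G(t)=\norm{(v_x,W_x,\theta_x)(t)}^2$. By \eqref{eq:mass} and
\eqref{eq:chain},
\[
 G'=2\int_\Omega
 \bigl(v_xu_{xx}-W_t\cdot W_{xx}-\theta_t\theta_{xx}\bigr)\dd x.
\]
Estimate \eqref{eq:main3} shows that $G$ and $G'$ are integrable on
$(0,\infty)$, so $G(t)\to0$. By \eqref{eq:sob} and \eqref{eq:main2},
$(v-1,W,\theta-1)$ tends to zero in $L^\infty$ and stays bounded in $L^2$.
It therefore tends to zero in $L^r$ for every $r\in(2,\infty]$.
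\end{proof}

\appendix
\section{Construction of local solutions}\label{sec:local}

\begin{proof}[Proof of Lemma~\ref{l:local}]
We use the standard contraction argument with coefficients frozen at
$t=0$. The unknown is $Z=(u,w,b,\theta-1)$, and $v$ stands for
$v_0+\int_0^tu_x\dd s$. Equations \eqref{eq:mom}--\eqref{eq:ind} and
\eqref{eq:temp} take the form
\[
 Z_t=A(v,Z)Z_{xx}+F.
\]
The matrix $A$ is diagonal, with entries $\mu/v$, $\lambda/v$, $\nu/v^2$
and $\kappa/(c_vv)$. Each component of $F$ is a finite sum of terms
\[
 \Gamma(v,Z)\,\xi\qquad\text{and}\qquad\Gamma(v,Z)\,\xi\,\xi',
\]
where $\xi$ is a component of $(v_x,Z_x)$ and $\xi'$ is a component of
$Z_x$. The functions $A$ and $\Gamma$ are smooth for $v,\theta>0$. They
and their first derivatives are locally bounded there, uniformly in
$\gamma\in[0,1]$.

For $T\leq1$, let $\cX_T$ be the Banach space of functions $Z$ that
satisfy the boundary conditions, belong to $C([0,T];H^1)$, and have finite
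norm
\[
 \norm Z_{\cX_T}=\sup_{t\leq T}\norm Z_{H^1}
 +\norm{(Z_t,Z_{xx})}_{L^2_tL^2_x}.
\]
By \eqref{eq:sob} and the Cauchy--Schwarz inequality in time,
\begin{equation}\label{eq:small}
 \norm{Z-Z(0)}_{L^\infty_tL^\infty_x}+\norm{Z_x}_{L^2_tL^\infty_x}
 +\sup_{t\leq T}\Bigl\lVert\int_0^tZ_x\dd s\Bigr\rVert_{H^1}
 \leq CT^{1/4}\norm Z_{\cX_T}.
\end{equation}

Put $A_0=A(v_0,Z_0)$, and let $a(x)$ be one of its diagonal entries. In
$L^2(\Omega;a^{-1}\mathrm dx)$, the operator $-a\partial_x^2$ is the
nonnegative self-adjoint operator associated with the form
$\int_\Omega\varphi_x^2\dd x$. The form domain is $H^1_0$ for a Dirichlet
condition and $H^1$ otherwise. By the spectral theorem, for every
$g\in L^2_tL^2_x$ the problem $Z_t-A_0Z_{xx}=g$, $Z(0)=Z_0$ has a unique
solution in $\cX_T$, and
\begin{equation}\label{eq:maxreg}
 \norm Z_{\cX_T}\leq C_3\bigl(\norm{Z_0}_{H^1}+\norm g_{L^2_tL^2_x}\bigr),
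\end{equation}
with $C_3$ independent of $T\leq1$.

Let $\rho\geq C_3(\norm{Z_0}_{H^1}+1)$, and consider the nonempty closed
set
\[
 \mathcal S=\{Z\in\cX_T:Z(0)=Z_0,\ \norm Z_{\cX_T}\leq\rho\}.
\]
If $T$ is small in terms of $\rho$ and the data, \eqref{eq:small} confines
the values of $(v,Z)$, for all $Z\in\mathcal S$, to a fixed compact subset
of $\{v,\theta>0\}$. Define $\mathcal N(Z)=(A(v,Z)-A_0)Z_{xx}+F$. Estimate
$A-A_0$ and $\Gamma$ in $L^\infty_tL^\infty_x$, the factor $\xi$ in
$L^\infty_tL^2_x$, and the factor $\xi'$ in $L^2_tL^\infty_x$. The terms
$\Gamma\xi$ gain a factor $T^{1/2}$ from the time integration, and all
other terms gain $T^{1/4}$ from \eqref{eq:small}. Differences are
estimated in the same way, one factor at a time, by applying
\eqref{eq:small} to $Z-\widetilde Z$, which vanishes at $t=0$. Thus, for
$Z,\widetilde Z\in\mathcal S$,
\[
 \norm{\mathcal N(Z)}_{L^2_tL^2_x}\leq C_\rho T^{1/4},\qquad
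 \norm{\mathcal N(Z)-\mathcal N(\widetilde Z)}_{L^2_tL^2_x}
 \leq C_\rho T^{1/4}\norm{Z-\widetilde Z}_{\cX_T}.
\]
By \eqref{eq:maxreg}, the map that sends $Z$ to the solution of the linear
problem with $g=\mathcal N(Z)$ is a contraction of $\mathcal S$ into
itself, once $T$ is small in terms of $\rho$ and the data. Its fixed point
is a strong solution. Since $\rho$ can be chosen in terms of the data, so
can $T_0$.

Two strong solutions with the same initial values both lie in $\mathcal S$
for large $\rho$ and small $T$, so they agree for a short time. Repeating
this argument from the last time up to which they agree proves uniqueness.
\end{proof}

\end{document}
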